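\documentclass[11pt,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cQ{{\cal Q}}
\def\cO{{\cal O}}

\begin{document}

\title{Fixed points with nontrivial potential for $N$ scalars with $O(N)$ invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one--loop functional flow derived by Percacci and Safari for the
metric and the potential of $N$ scalar fields with $O(N)$ symmetry.
We prove that for all $N\geq3$ and $2<d<N+1$ it has a globally regular scaling
solution with a symmetry--breaking potential, whose target space is a sphere
$S^N$ of positive, non--constant curvature.
This includes the case $d=N=4$.
The proof uses no expansion in the fields, in the dimension or in $1/N$,
and holds for a large class of cutoffs.
We also find infinitely many further branches of solutions,
which cross the round sphere at a sequence of critical dimensions.
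\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling solutions of scalar theories with $O(N)$ symmetry}
%%%%%%%%%%%%%%%%%%%%%%

Up to two derivatives, an $O(N)$--invariant theory of $N$ scalars is specified
by a rotationally symmetric metric on the target space and by a radial potential:
\be
\label{action}
\Gamma_k=\int d^dx\left[\frac12\,\partial_\mu h\,\partial^\mu h
+\frac12K(h)\,g_{\alpha\beta}\,\partial_\mu\chi^\alpha\partial^\mu\chi^\beta+V(h)\right] .
\ee
Here $g_{\alpha\beta}$ is the metric of the unit $S^{N-1}$.
According to whether $K$ has one zero, no zeros or two zeros,
the target space is $R^N$, the cylinder $R\times S^{N-1}$ or the sphere $S^N$.
For $N=4$ the first case contains the Higgs sector of the standard model
and the last contains the minimal composite Higgs model \cite{acp}.

Percacci and Safari \cite{ps} obtained flow equations for $K$ and $V$
from the exact equation for the effective average action \cite{wetterich},
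using the covariant background field method that had been applied to
nonlinear sigma models in \cite{cp}.
They found three scaling solutions with constant potential,
namely flat space, a straight cylinder and a round sphere,
and computed spectra of perturbations around them.
Safari \cite{safari} then included perturbations that break $O(4)$.
At one loop and with constant potential, a fixed point is a shrinking
gradient Ricci soliton.
Kotschwar \cite{kotschwar} has proved that for $N\geq3$ the flat, cylindrical and round metrics
are the only complete rotationally invariant solitons of this type on the three
manifolds above.
Any further fixed point must therefore have a nontrivial potential.

The known solutions with nontrivial potential live below four dimensions.
The Wilson--Fisher fixed point has been studied at second order in derivatives,
with linear methods, in \cite{mt}.
In the local potential approximation for a single scalar, the existence of
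non--Gaussian fixed points below their upper critical dimensions was proved by
Felder \cite{felder}, while in $d=4$ only the Gaussian one is found \cite{hh}.
For constant $K$, the numerical search reported in \cite{ps} gave a
nontrivial potential in $d=3$ and none in $d=4$.
In the equations of \cite{ps} these are the cases in which the metric is unaffected by the
potential, and one has a single differential equation to solve.
On the sphere the two cannot be separated.
Anisotropies of the spherical sigma model have long been studied near two dimensions
\cite{bzl,np}, and the linear model has a biconical fixed point with symmetry
$O(N)\times Z_2$ in $d=4-\epsilon$ \cite{knf}.
Later work on the covariant flow has dealt with higher derivative terms on
homogeneous targets \cite{fwz,dfp} and with the splitting Ward identities \cite{sv,er}.
To our knowledge, no scaling solution of the equations of \cite{ps} with
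nontrivial potential has been found on the sphere, nor in $d=4$ with any topology.

In this paper we prove that such a solution exists for all $N\geq3$ and $2<d<N+1$,
and in particular for all $N\geq4$ in four dimensions.
Its potential has maxima at the two poles and a minimum along the equator.
It branches off the round sphere at $d=N+1$, through a mode that is
absent from the spectrum listed in \cite{ps}.
To reach dimensions that are far from $N+1$ we use a degree argument of the type
introduced by Rabinowitz \cite{rabinowitz}.
The new ingredient is a set of identities that fix the signs of the curvature
and of the other relevant functions.
From these we derive bounds showing that the solutions cannot become singular as $d$ is lowered.

The result concerns the one--loop equations of \cite{ps}, which are a
truncation of the exact flow.
Like that reference, we drop the terms of the functional trace that contain gradients of the Hessian of $V$.
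We do not treat the second, ``single--field'', approximation of \cite{ps}.
Four--derivative terms can remove the fixed point of the round sphere \cite{fwz,dfp},
and they could do the same here, so no claim is made about the continuum limit of the full theory.

%%%%%%%%%%%%%%%%%%%%%%
\section{Flow equations}
%%%%%%%%%%%%%%%%%%%%%%

Let $n=N-1\geq2$, $d_\varphi=(d-2)/2$ and $t=\log k$.
A tilde denotes quantities measured in units of $k$.
Writing $K=r^2$, the radial and tangential sectional curvatures of the target space are
\be
\kappa_1=-\frac{r''}{r}\ ,\qquad \kappa_2=\frac{1-r'^2}{r^2}\ ,
\ee
and the Hessian of $V$ has eigenvalues $\mu=V''$ (once) and $m=V'r'/r$ ($n$ times).
The one--loop flow equations of \cite{ps} are
\be
\label{flow}
\frac{d\tilde K}{dt}=(\zeta_K-d+2)\tilde K+\tilde X\tilde K'\ ,\qquad
\frac{d\tilde V}{dt}=(\zeta_V-d)\tilde V+\tilde X\tilde V'\ ,\qquad
\tilde X=d_\varphi\tilde h-\frac12\int_0^{\tilde h}\zeta_J\ ,
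\ee
where
\be
\label{zetas}
\zeta_J=-2n\tilde\kappa_1\cQ'(\tilde m)\ ,\quad
\zeta_K=-2(n-1)\tilde\kappa_2\cQ'(\tilde m)-2\tilde\kappa_1\cQ'(\tilde\mu)\ ,\quad
\zeta_V\tilde V=n\cQ(\tilde m)+\cQ(\tilde\mu)\ .
\ee
We have left the cutoff $R_k$ arbitrary in the traces of Appendix A of \cite{ps}, so that
\be
\cQ(w)=\frac{1}{2(4\pi)^{d/2}\Gamma(d/2)}\int_0^\infty dz\,
\frac{z^{d/2-1}\,\partial_tR_k(z)}{z+R_k(z)+w}\,\bigg|_{k=1}\ .
\ee
The optimized cutoff \cite{litim} used in \cite{ps} gives $\cQ=c_d/(1+w)$,
with $c_d^{-1}=(4\pi)^{d/2}\Gamma(d/2+1)$.

We call a cutoff {\it admissible} if $z^{d/2-1}\partial_tR_k$ is nonnegative and integrable,
$w_0=\inf\,(z+R_1(z))$ is positive, and $\cQ(w)\to\infty$ for $w\to-w_0$.
The optimized cutoff is admissible.
So is any smooth, positive, rapidly decaying, decreasing cutoff for which $z+R_k(z)$ has its minimum at some $z>0$.

Set $c=-\cQ'(0)$ and $F(w)=\cQ(w_0w)/(cw_0)$. Then
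\be
\label{stieltjes}
F(w)=\int\frac{d\nu(s)}{s+w}\ ,\qquad f(w)\equiv-F'(w)=\int\frac{d\nu(s)}{(s+w)^2}\ ,\qquad f(0)=1\ ,
\ee
where $\nu$ is a positive measure on $[1,\infty)$ with finite total mass $\nu_0$.
These functions are analytic for $w>-1$.
Being a sum of log--convex functions, $f$ is log--convex.
Hence $\gamma\equiv-f'/f$ is positive and non--increasing.
We also have
\be
\label{fbounds}
f(w)\leq\frac{\nu_0}{(1+w)^2}\ ,\qquad
f(w)\leq\frac1{(1+w)^2}\ \ {\rm for}\ w\leq0\ ,\qquad
\lim_{w\to\infty}w^2f(w)=\nu_0\ .
\ee
For the optimized cutoff $F=1/(1+w)$, $\gamma=2/(1+w)$ and $\nu_0=1$.

We now remove the constants from the equations by putting
\be
\label{rescale}
(\tilde h,\tilde r)=\sqrt{c/d_\varphi}\;(h,r)\ ,\qquad
\tilde V=\frac{w_0c}{d_\varphi}\,V\ ,\qquad
\tilde X=\sqrt{c\,d_\varphi}\;X\ ,\qquad
D=\frac{2d}{d-2}\ .
\ee
From here on, symbols without a tilde refer to these rescaled variables.
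With the abbreviations
\be
y=r'\ ,\quad H=\frac yr\ ,\quad U=V'\ ,\quad \alpha=f(m)\ ,\quad\beta=f(\mu)\ ,
\ee
so that $m=HU$ and $\mu=U'$, the fixed point conditions are $X(0)=0$ and
\begin{align}
X'&=1-n\alpha\kappa_1\ ,\label{fp1}\\
XH&=1-(n-1)\alpha\kappa_2-\beta\kappa_1\ ,\label{fp2}\\
DV-XU&=nF(m)+F(\mu)\ .\label{fp3}
\end{align}
The regularized propagator has no poles as long as $m>-1$ and $\mu>-1$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The round fixed point}
\label{secround}
%%%%%%%%%%%%%%%%%%%%%%

The spherical fixed point of \cite{ps} is
\be
\label{round}
r=\sqrt n\,\sin\theta\ ,\qquad\theta=h/\sqrt n\ ,\qquad X=0\ ,\qquad V=NF(0)/D\ .
\ee
Its perturbations are most easily found from the covariant form of (\ref{flow}),
\be
\label{cov}
\frac{\partial_tG_{ij}}{2d_\varphi}=R_{ikjl}\,f(\nabla\nabla V)^{kl}-G_{ij}+\nabla_{(i}X_{j)}\ ,\qquad
\frac{\partial_tV}{d_\varphi}={\rm tr}\,F(\nabla\nabla V)-DV+X^i\nabla_iV\ ,
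\ee
where $G$ is the target metric and the vector $X$ reflects the choice of coordinates.
An $O(N)$--invariant metric on $S^N$ is conformal to the round one,
so we can take $\delta G=2\sigma G$ and $\delta V=v$.
Then $\delta R_{ij}=-(n-1)\nabla_i\nabla_j\sigma-G_{ij}\Delta\sigma$,
and the conformal gauge is preserved if
\be
\label{gauge}
X=\nabla\left[(n-1)\sigma-\gamma(0)\,v/n\right]\ .
\ee
The linearized flow is triangular:
\be
\label{lin}
\partial_tv=-d_\varphi(\Delta+D)v\ ,\qquad
\partial_t\sigma=-d_\varphi\left[(\Delta+2)\sigma+\gamma(0)\,\Delta v/n\right]\ .
\ee
The zonal harmonic $v_l$ of degree $l$ satisfies $-\Delta v_l=D_lv_l$ with $D_l=l(l+n)/n$.
The eigenvalues are therefore
\be
\label{spectrum}
\lambda_l^V=d_\varphi D_l-d\quad(l\geq0)\ ,\qquad
\lambda_l^G=d_\varphi D_l-d+2\quad(l\geq0,\ l\not=1)\ .
\ee
The mode $\sigma\propto v_1$ is a diffeomorphism and has been left out.
The first series is the one--loop spectrum of anisotropies known from \cite{bzl}.

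Apart from the vacuum energy, only odd values of $l$ were retained in \cite{ps},
the even ones being regarded as singular.
They appear so in the coordinate $h$ because they can change the distance between the poles.
In the conformal gauge they are manifestly smooth.
The even mode $v_l$, $l\geq2$, is marginal when $D=D_l$, that is in dimension
\be
\label{dl}
d_l=2+\frac{4n}{l(l+n)-2n}\ .
\ee
In particular $d_2=N+1$, and the quadrupole $v_2$ is relevant for $d<N+1$, or equivalently $D>D_2$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The deformed fixed point}
\label{secmain}
%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the main result.

\medskip
\noindent{\bf Theorem.}
{\it Let $N\geq3$ and $2<d<N+1$. For every admissible cutoff the flow (\ref{flow},\ref{zetas})
has a fixed point with the following properties.
\begin{itemize}
\item[(i)] The metric and the potential are real analytic on $S^N$ and invariant under
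$O(N)\times Z_2$, where $Z_2$ is the reflection in the equator. Everywhere $m>-1$ and $\mu>-1$.
\item[(ii)] The potential has nondegenerate maxima at the poles and decreases strictly
towards the equator, where $V''>0$.
\item[(iii)] The sectional curvature is positive and not constant.
\end{itemize}}
\medskip

We keep $F$ fixed and regard $D$ as a free parameter.
It is then enough to solve (\ref{fp1}--\ref{fp3}) for every $D>D_2$.

\subsection{The boundary value problem}

Define
\be
E=\mu-m\ ,\quad A=\beta\kappa_1\ ,\quad B=n\alpha H-X\ ,\quad
T=\frac\alpha\beta\ ,\quad Y=-\beta\mu'\ ,\quad x=\frac Xr\ ,
\ee
and write $\gamma_m=\gamma(m)$, $\gamma_\mu=\gamma(\mu)$.
The definitions alone give
\be
\label{kin}
H'=-\kappa_1-H^2\ ,\qquad m'=HE-\kappa_1U\ ,\qquad\kappa_2'=2H(\kappa_1-\kappa_2)\ .
\ee
We show in Appendix \ref{appid} that (\ref{fp1}--\ref{fp3}) imply
\begin{align}
0&=\beta U''+BU'+(D-1-n\alpha H^2)U\ ,\label{eqU}\\
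\beta E'&=-(B+\beta H)E-\left[D-2+(n-1)\alpha\kappa_2\right]U\ ,\label{eqE}\\
A'&=\kappa_1\left[X-\big((n-2)\alpha+\beta\big)H-(n-1)\gamma_m\alpha\kappa_2U\right]
+(n-1)\alpha\kappa_2H(1+\gamma_mE)\ ,\label{eqA}\\
B'&=-1-n\alpha H^2-n\alpha\gamma_mHm'\ ,\label{eqB}\\
Y'+BY/\beta&=(D-2)\mu-n\alpha Hm'(2+\gamma_mE)\ ,\label{eqY}
\end{align}
as well as
\be
\label{eqx}
x''+\left[(2+nT)H+nT\gamma_mm'\right]x'+\kappa_1\left[nT(1+\gamma_\mu\mu)-1\right]x=-\frac{nT}{r}\,S\ ,
\ee
where
\be
\label{eqS}
S=2AH(T-1-\gamma_\mu E)+A(nT-2)(\gamma_m-\gamma_\mu)m'-\gamma_\mu\kappa_1\left[D-1+(nT-2)A\right]U\ .
\ee

We integrate starting from the pole $h=0$.
By Appendix \ref{apppole}, for each
\be
p=(m_0,\kappa_0,D)\ ,\qquad m_0>-1\ ,
\ee
there is a unique analytic solution with $m=\mu=m_0$ and $\kappa_1=\kappa_2=\kappa_0$ at the pole,
and it depends analytically on $p$.
If $\kappa_0=0$ the metric is flat, and if $m_0=0$ then $U\equiv0$.
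Thus $u=U/m_0$ is analytic in $p$ also at $m_0=0$.
It solves the linear equation (\ref{eqU}), with $u(0)=0$ and $u'(0)=1$.
Away from the pole, (\ref{fp1},\ref{fp2},\ref{eqU}) form an analytic first order system for
$(r,y,X,U,\mu)$ in the domain $r>0$, $m>-1$, $\mu>-1$.
The additive constant in $V$ is fixed by (\ref{fp3}).

Let $\cO$ be the open set of $p$ for which the solution reaches a first zero $h=L$ of $y$, with $y'(L)<0$.
On $\cO$ we have the analytic map
\be
\Phi(p)=\big(u(L),X(L)\big)\in R^2\ .
\ee
The system is invariant under $h\to2L-h$, $(y,X,U)\to-(y,X,U)$.
Hence a zero of $\Phi$ extends by reflection to a solution on $[0,2L]$,
which is a fixed point on $S^N$ with property (i).
We will look for it in the set
\be
\Sigma=\left\{p\in\cO:\ \Phi(p)=0,\ \ m_0\leq0,\ \ \kappa_0>0,\ \ D\geq2,\ \
u\geq0\ {\rm and}\ X\geq0\ {\rm on}\ [0,L]\right\}\ .
\ee
This set contains the point $p_*=(0,1/n,D_2)$, which gives the round sphere (\ref{round})
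with $L=\pi\sqrt n/2$ and $u=r\cos\theta\propto v_2'$.

\subsection{Signs}
\label{secsigns}

{\it The curvature.}
Suppose that $m_0\leq0$, $\kappa_0>0$, $D\geq2$, and that the solution exists on an interval $[0,L]$
on which $u\geq0$ and $y\geq0$. We claim that on this interval
\be
\label{signs}
\kappa_1>0\ ,\qquad\kappa_2>0\ ,\qquad E\geq0\ ,\qquad m'\geq0\ .
\ee
Assume that $\kappa_1$ has a first zero $h_1\leq L$.
On $(0,h_1]$ we have $0\leq y<1$, and so $\kappa_2>0$.
The last term in (\ref{eqE}) is then nonnegative.
The integrating factor of that equation behaves like $h^{n+1}$ at the pole, so $E\geq0$ on $[0,h_1]$.
The last term in (\ref{eqA}) is now nonnegative too.
Hence $A'\geq C(h)A$, with $C$ continuous on $(0,h_1]$, and $A(h_1)>0$.
This is a contradiction.
Thus $\kappa_1>0$ on $[0,L]$, the same steps give $\kappa_2>0$ and $E\geq0$,
and $m'\geq0$ follows from (\ref{kin}).
If $m_0<0$ they give $E>0$ on $(0,L]$, and $m'>0$ wherever $h>0$ and $y>0$.

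For $p\in\Sigma$ we have $m(L)=0$ and $B(L)=0$. Using (\ref{signs}) and (\ref{eqB}),
\be
\label{signs2}
m_0\leq m\leq0\ ,\qquad\mu\geq m\ ,\qquad\alpha\geq1\ ,\qquad B\geq0\ .
\ee
A nonzero solution of (\ref{eqU}) has only simple zeros in $(0,L]$, so
\be
\label{ustrict}
u>0\ \ {\rm on}\ (0,L)\ ,\qquad u'(L)<0\ .
\ee

{\it The function $X$.}
Let $p\in\Sigma$ with $m_0<0$.
Since $\gamma$ is non--increasing and $\mu\geq m$, we have $\gamma_m\geq\gamma_\mu$ and
\be
T=\exp\int_m^\mu\gamma(w)\,dw\ \geq\ 1+\gamma_\mu E\ .
\ee
In particular $nT\geq2$.
All three terms in (\ref{eqS}) are therefore nonnegative, and the third is positive on $(0,L)$.
It follows that
\be
\label{xstrict}
x>0\ \ {\rm on}\ [0,L)\ ,\qquad x'(L)<0\ .
\ee
To see this, write (\ref{eqx}) as $(\rho x')'\leq C\rho x$, with $C$ a positive constant.
The integrating factor $\rho$ is increasing, because the coefficient of $x'$ is nonnegative.
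If $x(h_1)=0$ for some $h_1\in[0,L)$, then $x'(h_1)=0$, either because $x\geq0$ or by regularity at the pole.
Then $x'(h)\leq C\int_{h_1}^hx$, and Gronwall's inequality gives $x\equiv0$ on $[h_1,L]$.
This contradicts $S>0$.
The same argument, run backwards from $L$, excludes $x'(L)=0$.

{\it The value $D=2$.}
Let again $p\in\Sigma$ with $m_0<0$.
The function $Y$ vanishes at the pole by regularity, and at $L$ by (\ref{eqU}).
If $D=2$, the r.h.s. of (\ref{eqY}) is negative on $(0,L)$.
Then $Y\exp\int B/\beta$ is strictly decreasing and vanishes at both ends, which is impossible.
Hence $D>2$.

\subsection{Bounds}
\label{secbounds}

We now bound the solutions in $\Sigma$ with $D\leq\bar D$, in terms of $n$, $F$ and $\bar D$ only.

{\it The radius of the equator.}
Let $R=r(L)$. We claim that
\be
\label{boundR}
R\leq1+\max\big(\sqrt{8n},\,2\nu_0\big)\ .
\ee
From (\ref{fp2}), $B\geq0$ and $y\leq1$ we get
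\be
\label{Alow}
A=1+BH-\frac{\alpha\,(n-1+y^2)}{r^2}\ \geq\ 1-\frac{n\alpha}{r^2}\ .
\ee
Suppose $R>1+\sqrt{8n}$.
The function $L-h+|U|$ has derivative $-(1+\mu)<0$ and decreases from $L\geq R$ to zero.
Let $h_1$ be the point where it equals one.
On $[h_1,L]$ we have $r\geq R-1$ and $|U|\leq1$, hence $|m|\leq1/4$.
Then $\alpha\leq2$ by (\ref{fbounds}), and $A\geq1/2$ by (\ref{Alow}). Therefore
\be
-y'=\frac{rA}{\beta}\ \geq\ \frac{R-1}{2\nu_0}\,(1+\mu)^2\ .
\ee
Now $\int_{h_1}^L(1+\mu)\,dh=1$ and $L-h_1\leq1$, so the Cauchy--Schwarz inequality gives
$\int_{h_1}^L(1+\mu)^2dh\geq1$.
It follows that $1\geq y(h_1)\geq(R-1)/2\nu_0$, which proves (\ref{boundR}).

{\it The length of the meridians.}
Since $X\geq0$, eq.~(\ref{fp2}) gives $(n-1)\alpha\kappa_2\leq1$, that is
$\alpha/r\leq r/[(n-1)(1-y^2)]$.
Integrating (\ref{fp1}) from $h$ to $L$,
\be
0\leq X(h)=-(L-h)+n\int_h^L\frac{\alpha}{r}\,(-y')\,dh\ \leq\ -(L-h)+2R\,{\rm artanh}\,y(h)\ .
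\ee
Thus $y\geq\tanh[(L-h)/2R]$, and $R=\int_0^Ly\,dh\geq2R\log\cosh(L/2R)$. This implies
\be
\label{boundL}
L\leq3R\ .
\ee

{\it The Hessian from below.}
From $U'>-1$ we have $|U|\leq h$, hence $V(0)-V(L)\leq L^2/2$.
At the two ends (\ref{fp3}) gives $DV(0)=NF(m_0)$ and, since $\mu(L)\geq0$, $DV(L)\leq NF(0)$.
Therefore
\be
F(m_0)\leq F(0)+\frac{\bar DL^2}{2N}\ .
\ee
Because $F$ diverges at $-1$, this keeps $m_0$ away from $-1$.
By (\ref{signs2}) the same holds for $m$ and $\mu$.

{\it The Hessian from above.}
Where $\mu>0$, eq.~(\ref{eqU}) and $B\geq0$ give $\beta\mu'\leq-(D-1)U$.
With $\Psi(\mu)=\int_0^\mu wf(w)\,dw$, we have there
\be
\left[\Psi(\mu)+\tfrac12(D-1)U^2\right]'=\mu\left[\beta\mu'+(D-1)U\right]\leq0\ .
\ee
Since $\mu(0)\leq0$, we can integrate from the preceding zero of $\mu$, and obtain
$\Psi(\mu)\leq(\bar D-1)L^2/2$.
By (\ref{fbounds}), $\Psi$ grows logarithmically at infinity, so $\mu$ is bounded above.

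Finally, (\ref{fp1}) gives $0\leq X\leq h$, and $X'(0)\geq0$ gives $\kappa_0\leq1/n$.

\subsection{The neighbourhood of the round solution}
\label{seclocal}

{\it The only point of $\Sigma$ with $m_0=0$ is $p_*$.}
This follows from \cite{kotschwar}, but a direct argument is short.
For $U\equiv0$, eq.~(\ref{eqx}) is $x''+(n+2)Hx'+(n-1)\kappa_1x=0$,
and eq.~(\ref{Aalt}) below gives $\omega\equiv\kappa_1'=r\kappa_1x+yx'$.
Differentiating once more,
\be
\omega'=\left[X-(n+2)H\right]\omega+4\kappa_1xy\ .
\ee
The function $r^{n+2}\omega\exp(-\int_0^hX)$ is thus non--decreasing, and it vanishes at $0$ and at $L$.
Hence $x\equiv0$, and $\kappa_1=1/n$ by (\ref{fp1}).
On the round hemisphere (\ref{eqU}) is a Sturm--Liouville equation with weight $r^n$.
Its solutions for different $D$ that vanish at both ends are orthogonal.
Since $u$ and $r\cos\theta$ are both positive, $D=D_2$.

{\it The Jacobian $\partial\Phi/\partial(\kappa_0,D)$ is invertible at $p_*$.}
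For $m_0=0$, neither $X$ nor $L$ depends on $D$, so the matrix is triangular.
Differentiating (\ref{eqU}) with respect to $D$ gives
$\big[r^n(u'\,\partial_Du-u\,\partial_Du')\big]'=r^nu^2$, and therefore $\partial_Du(L)\not=0$.
Next, $x\equiv0$ at $p_*$ and $x(0)=1-n\kappa_0$. Thus $\partial x/\partial\kappa_0$ is a nonzero regular solution of
\be
{\cal L}\psi\equiv\psi''+(n+2)H\psi'+\frac{n-1}{n}\,\psi=0\ .
\ee
Consider $-{\cal L}$ with the conditions $\psi'(0)=\psi(L)=0$.
It has the positive eigenfunction $\cos\theta$, with eigenvalue $4/n$.
This is then its lowest eigenvalue, so ${\cal L}$ has no kernel.
Hence $\partial x/\partial\kappa_0$ does not vanish at $L$, and $\partial X(L)/\partial\kappa_0\not=0$.

{\it The zeros of $\Phi$ near $p_*$ with $m_0\leq0$ belong to $\Sigma$.}
By the implicit function theorem the zeros near $p_*$ form an analytic curve parametrized by $m_0$.
Along it $u\geq0$, because $u'(0)=1$ and (\ref{ustrict}) holds at $p_*$.
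Write $x=-m_0x_1+O(m_0^2)$.
The first two terms in (\ref{eqS}) are $O(m_0^2)$, so (\ref{eqx}) gives
\be
{\cal L}x_1=-\gamma(0)\,\frac{2(n+1)}{n}\cos\theta\ ,\qquad x_1'(0)=x_1(L)=0\ .
\ee
The unique solution is $x_1=\frac12\gamma(0)(n+1)\cos\theta$.
It is positive on $[0,L)$ and has $x_1'(L)<0$.
Hence $X\geq0$ for small negative $m_0$.

\subsection{Existence for $2<d<N+1$}

Let ${\cal Z}$ be the set of all zeros of $\Phi$ in $\cO$ with $m_0\leq0$.

{\it $\Sigma$ is open in ${\cal Z}$.}
At $p_*$ we have just shown this.
At the other points of $\Sigma$ we have $D>2$, and the inequalities (\ref{ustrict}) and (\ref{xstrict})
are stable under $C^1$--small changes that preserve $u(0)=u(L)=x(L)=0$.

{\it $\Sigma\cap\{D\leq\bar D\}$ is compact.}
Take a sequence $p_j$ in this set.
By section \ref{secbounds}, a subsequence converges to a point $p$ with
$-1<m_0\leq0$, $0\leq\kappa_0\leq1/n$ and $2\leq D\leq\bar D$, and $L_j$ converges to some $L$.
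By Appendix \ref{apppole} the solutions converge on a fixed interval $[0,h_0]$ on which $y\geq1/2$.
On $[h_0,L_j]$ the bounds confine $(r,y,X,U,\mu)$ to a fixed compact subset of the domain of the system.
The solution with parameters $p$ therefore exists on $[0,L]$ and is the limit of the sequence.
It has $y,u,X\geq0$, and these three functions vanish at $L$.
Since $\kappa_0=0$ would give $y\equiv1$, we have $\kappa_0>0$.
Then (\ref{signs}) applies and gives $y'<0$ on $(0,L]$.
So $L$ is the first zero of $y$, and $p\in\Sigma$.

We will use the following form of the homotopy invariance of the Brouwer degree \cite{deimling}.
Let $\Omega$ be bounded and relatively open in $[-1,0]\times R^2$.
Let $\Phi$ be continuous on its closure, without zeros on its relative boundary.
Then the degree of $\Phi(m_0,\cdot\,)$ with respect to the origin,
on the slice of $\Omega$ at $m_0$, is independent of $m_0$.

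Fix $\bar D>D_2$ and suppose that no point of $\Sigma$ has $D=\bar D$.
Then $\bar\Sigma=\Sigma\cap\{D<\bar D\}$ is both compact and open in ${\cal Z}$.
It therefore has a neighbourhood $\Omega$ in $\{m_0\leq0\}$ whose closure is compact,
lies in $\cO$, and contains no other zeros of $\Phi$.
The slice at $m_0=0$ contains the single zero $p_*$, which is nondegenerate, so the degree is $\pm1$.
The slice at $m_0=-1$ is empty, so the degree is zero.
This contradiction shows that $\Sigma$ has a point with $D=\bar D$.
This point is not $p_*$, so it has $m_0<0$.

Property (ii) now follows from $U=m_0u$ and (\ref{ustrict}), and positivity of the curvature from (\ref{signs}).
If the curvature were constant, (\ref{Aalt}) would reduce to
\be
\beta'=X+(\alpha-\beta)H+(n-1)\alpha\gamma_mm'\ \geq\ 0\ .
\ee
Then $\mu$ would be non--increasing, whereas $\mu(0)<0<\mu(L)$.
This proves (iii) and completes the proof of the theorem.

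%%%%%%%%%%%%%%%%%%%%%%
\section{The vicinity of the critical dimensions}
%%%%%%%%%%%%%%%%%%%%%%

In this section we use the optimized cutoff, for which $F$ does not depend on $d$.
For every even $l\geq2$, the point $(0,1/n,D_l)$ is a zero of $\Phi$, with $u\propto v_l'$.
The computation of the Jacobian in section \ref{seclocal} did not use the positivity of $u$.
So an analytic curve of fixed points passes through each of these points,
and the potential is nontrivial on it for $m_0\not=0$.

The leading terms follow from (\ref{cov}).
Let $\varepsilon v_l$ be the component of $V$ along $v_l$, with $v_l$ positive at the poles.
To first order, (\ref{lin}) gives
\be
\sigma=-\frac{2D_l}{n(D_l-2)}\,\varepsilon v_l\ .
\ee
Using (\ref{gauge}), the quadratic terms in $\partial_tV/d_\varphi$ are
$2\sigma\Delta V-\frac2n|\nabla V|^2+|\nabla\nabla V|^2$.
Integration by parts and Bochner's formula give, for averages over the sphere,
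\be
\langle v_l|\nabla v_l|^2\rangle=\frac{D_l}{2}\langle v_l^3\rangle\ ,\qquad
\langle v_l|\nabla\nabla v_l|^2\rangle=\frac{D_l(D_l-2)}{4}\langle v_l^3\rangle\ .
\ee
Projecting on $v_l$, we find to second order in $\varepsilon$ and $D-D_l$
\be
\label{amp}
\frac{d\varepsilon}{dt}=d_\varphi\left[(D_l-D)\,\varepsilon+g_l\,\varepsilon^2\right]\ ,\qquad
g_l=D_l\left[\frac{3D_l+2}{n(D_l-2)}+\frac{D_l-2}{4}\right]\frac{\langle v_l^3\rangle}{\langle v_l^2\rangle}\ .
\ee
For even $l$ one has $\langle v_l^3\rangle>0$, by Dougall's formula for products of
Gegenbauer polynomials \cite{aar}, so $g_l>0$.
There are thus fixed points with nontrivial potential on both sides of each dimension (\ref{dl}),
with $\varepsilon_*\simeq(D-D_l)/g_l$.

For $l=2$ we take $v_2=\cos^2\theta-1/(N+1)$, and then
\be
\frac{\langle v_2^3\rangle}{\langle v_2^2\rangle}=\frac{4n}{(n+2)(n+6)}\ ,\qquad
g_2=\frac{16(n+2)}{n(n+6)}\ .
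\ee
For $d<N+1$ we get $\varepsilon_*>0$, so the maxima are at the poles, in agreement with the theorem.
The slope of (\ref{amp}) at $\varepsilon_*$ is $2(N+1-d)/(N-1)$ to first order, which is opposite to $\lambda_2^V$.
Just below $d=N+1$ the round sphere has three relevant $O(N)$--invariant perturbations
besides the vacuum energy: the radius, the dipole and the quadrupole.
At the deformed fixed point the quadrupole is irrelevant and only two remain.

%%%%%%%%%%%%%%%%%%%%%%
\section{The case $d=4$, $N=4$}
%%%%%%%%%%%%%%%%%%%%%%

We finally specialize to the Higgs sector, again with the optimized cutoff.
Here $D=4$, $D_2=10/3$ and $c_4=1/32\pi^2$.
The eigenvalues (\ref{spectrum}) at the round sphere are
\be
\begin{array}{c|cccccc}
l&0&1&2&3&4&5\\ \hline
\lambda^V_l&\ -4\ &\ -8/3\ &\ -2/3\ &\ 2\ &\ 16/3\ &\ 28/3\\
\lambda^G_l&-2&&4/3&4&22/3&34/3
\end{array}
\ee
The entries with odd $l$ agree with \cite{ps}.
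The even ones add two relevant directions to those listed there,
with eigenvalues $-2$ and $-2/3$.

Since $D>D_2$, the theorem gives a second fixed point on $S^4$.
Its vacuum manifold is the equatorial $S^3$, so that $O(4)$ is broken to $O(3)$.
There are three Goldstone bosons and a radial mode with $m_h^2=k^2\mu(L)>0$.
At the equator (\ref{fp2}) reads $1=2/R^2+A$, so $R^2>2$, while (\ref{boundR}) gives $R^2<35$.
The scale $\upsilon^2=K(\langle h\rangle)$ of the action (\ref{action}) is $k^2c_4R^2$, and hence
\be
\frac{1}{16\pi^2}<\frac{\upsilon^2}{k^2}<\frac{35}{32\pi^2}\ .
\ee
The couplings of the radial mode to the Goldstone bosons are defined by
$K=\upsilon^2+2a\upsilon\,(h-\langle h\rangle)+b\,(h-\langle h\rangle)^2+\ldots$.
The reflection symmetry forces $a=0$.
From (\ref{xstrict}) we have $X'(L)<0$, and then (\ref{fp1}) gives $\kappa_1(L)>1/3$. Therefore
\be
a=0\ ,\qquad b=-R^2\kappa_1(L)<-\frac23\ .
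\ee
To approach the standard model values $a=b=1$, a trajectory would have to leave the
fixed point in a $Z_2$--odd direction.
We have not computed the critical exponents at $d=N=4$,
and the degree argument does not tell whether the solution is unique.

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the identities}
\label{appid}
%%%%%%%%%%%%%%%%%%%%%%

We use (\ref{kin}) together with $\alpha'=-\gamma_m\alpha m'$ and $\beta'=-\gamma_\mu\beta\mu'$.
The derivative of (\ref{fp3}) is
\be
\label{mu1}
\beta\mu'=X\mu-n\alpha m'-(D-X')U\ .
\ee
When we insert $m'$ from (\ref{kin}) and $X'$ from (\ref{fp1}), the terms with $\kappa_1$ cancel:
\be
\label{mu2}
\beta\mu'=X\mu-n\alpha HE-(D-1)U\ .
\ee
This is (\ref{eqU}). Subtracting $\beta m'$ and writing $\mu=E+HU$,
\be
\beta E'=-(B+\beta H)E-(D-1-XH-\beta\kappa_1)U\ ,
\ee
which is (\ref{eqE}), by (\ref{fp2}).
Equation (\ref{eqB}) follows directly from (\ref{kin}) and (\ref{fp1}).
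By (\ref{eqU}), $Y=B\mu+(D-1-n\alpha H^2)U$.
Differentiating this and using (\ref{eqB}),
\be
Y'+BY/\beta=(D-2)\mu+n\alpha'H(\mu-HU)-2n\alpha H\left[H(\mu-HU)-\kappa_1U\right]\ ,
\ee
which is (\ref{eqY}).

Next define $Z=XH-X'=-rx'$. By (\ref{fp1},\ref{fp2}),
\be
\label{Z}
Z=(n\alpha-\beta)\kappa_1-(n-1)\alpha\kappa_2\ .
\ee
Since $(XH)'=-HZ-X\kappa_1$, the derivative of (\ref{fp2}) is
\be
\label{Aalt}
A'=X\kappa_1+HZ+(n-1)\alpha\left[\gamma_m\kappa_2m'-2H(\kappa_1-\kappa_2)\right]\ .
\ee
Eliminating $Z$ with (\ref{Z}) and $m'$ with (\ref{kin}) gives (\ref{eqA}).
If instead we use (\ref{Z}) to eliminate $\kappa_2$, we get
\be
A'=X\kappa_1-(H+\gamma_mm')Z+A\left[2H(T-1)+(nT-1)\gamma_mm'\right]\ .
\ee
From (\ref{mu1}) we also have
\be
A\,\frac{T'}{T}=-A\,(\gamma_m+nT\gamma_\mu)\,m'+\gamma_\mu\kappa_1\left[X\mu-(D-X')U\right]\ .
\ee
Equation (\ref{fp1}) reads $X'=1-nTA$. Adding the last two relations therefore gives
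\be
\label{Xpp}
X''=-nT\left[\kappa_1(1+\gamma_\mu\mu)X-(H+\gamma_mm')Z+S\right]\ ,
\ee
with
\be
S=2AH(T-1)+A\left[(nT-2)(\gamma_m-\gamma_\mu)-2\gamma_\mu\right]m'-\gamma_\mu\kappa_1(D-1+nTA)U\ .
\ee
Replacing $m'$ by $HE-\kappa_1U$ in the term $-2A\gamma_\mu m'$ turns this into (\ref{eqS}).
Finally, inserting $Z=-rx'$ and $X''=rx''+2yx'-r\kappa_1x$ in (\ref{Xpp}) gives (\ref{eqx}).

%%%%%%%%%%%%%%%%%%%%%%
\section{Regular solutions at the pole}
\label{apppole}
%%%%%%%%%%%%%%%%%%%%%%

Near the pole we take $z=r^2$ as the independent variable and $W=(m,E,\kappa_2,A)$ as the unknowns.
The other quantities are given by
\be
H^{-2}=\frac{z}{1-\kappa_2z}\ ,\qquad\kappa_1=\frac A\beta\ ,\qquad U=\frac mH\ ,\qquad
X=\frac{1-(n-1)\alpha\kappa_2-A}{H}\ ,
\ee
and $2z\,\partial_z=H^{-1}\partial_h$.
Dividing (\ref{kin},\ref{eqE},\ref{eqA}) by $H$, we obtain a system
$2z\,\partial_zW={\cal G}(z,W)$ with ${\cal G}$ analytic. Explicitly,
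\begin{align}
2z\,\partial_zm&=E+O(z)\ ,\nonumber\\
2z\,\partial_zE&=-(nT+1)E+O(z)\ ,\nonumber\\
2z\,\partial_z\kappa_2&=2(\kappa_1-\kappa_2)\ ,\nonumber\\
2z\,\partial_zA&=-\big((n-2)\alpha+\beta\big)\kappa_1+(n-1)\alpha\kappa_2(1+\gamma_mE)+O(z)\ .
\end{align}
At $W_0=(m_0,0,\kappa_0,f(m_0)\kappa_0)$ we have ${\cal G}(0,W_0)=0$.
The matrix $\Lambda=\partial_W{\cal G}(0,W_0)$ has a double eigenvalue $0$, from the variations of $m_0$ and $\kappa_0$,
and a double eigenvalue $-(n+1)$, from $E$ and $\kappa_1-\kappa_2$.

This is a singular point of Briot--Bouquet type, and the usual argument applies.
The matrices $2j-\Lambda$, $j\geq1$, have uniformly bounded inverses.
So $2z\,\partial_z-\Lambda$ has a bounded inverse on the series $\sum_{j\geq1}W_jz^j$
with norm $\sum_j|W_j|z_0^j$, uniformly in $z_0$.
The remainder ${\cal G}-\Lambda(W-W_0)$ is $O(z)+O(|W-W_0|^2)$.
For small $z_0$ the equation is thus solved by a contraction, locally uniformly for complex $p$.
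The solution is unique among analytic functions, and is analytic in $z$ and $p$.
The system leaves invariant the subspaces $m=E=0$ and $\kappa_2=A=0$.
By uniqueness, $m_0=0$ implies $U\equiv0$, and $\kappa_0=0$ implies that the metric is flat.

Conversely, a solution of this system solves the fixed point equations.
The equation for $\kappa_2$ says that $\kappa_1=-r''/r$, and the one for $m$ says that $m+E=U'$.
Equation (\ref{fp2}) holds by the definition of $X$.
Comparing its derivative (\ref{Aalt}) with (\ref{eqA}) gives (\ref{Z}), and hence (\ref{fp1}).
Then (\ref{eqE}) is equivalent to (\ref{mu1}), which integrates to (\ref{fp3}).
In Cartesian coordinates $\phi^a$, with $\phi^2=z$, we have
\be
G=d\phi\cdot d\phi+\frac{\kappa_2\,(\phi\cdot d\phi)^2}{1-\kappa_2z}\ ,\qquad
\frac{dV}{dz}=\frac{m}{2(1-\kappa_2z)}\ ,
\ee
so the metric and the potential are analytic at the pole.

\end{document}
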